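\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\rs}{r^{\star}}

\title{Sharp Bounds for the Exceptional Set of\\ Ordered Representation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a set $\mA$ of non-negative integers and $k\ge2$, let $r_k^{\le}(\mA,n)$ and $r_k^{<}(\mA,n)$ count the solutions of $a_1+\dots+a_k=n$ in $\mA$ with $a_1\le\dots\le a_k$ and with $a_1<\dots<a_k$, respectively. We prove that the number of $n\le N$ at which either function differs from a given integer $c\ge1$ cannot be $o(N^{1-1/k})$, and that the exponent is optimal for all $k$ and $c$. For $c=1$ we obtain a lower bound of order $N^{1-1/k}$ for every large $N$, which is optimal up to a constant factor. This settles, for any number of summands, a question that Erd\H{o}s asked for two. We also prove an Erd\H{o}s--Fuchs theorem for the mean absolute error. Finally, we answer a question of Erd\H{o}s, S\'ark\"ozy and S\'os by showing that $r_2^{\le}(\mA,n)$ is eventually non-decreasing only if $\mA$ is finite or cofinite.
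\end{abstract}

\section{Introduction}

Given $\mA\subseteq\NN_0$ and $k\ge1$, write $r_k(\mA,n)$ for the number of tuples in $\mA^k$ with sum $n$. The two \emph{ordered representation functions} of $\mA$ are
\begin{align*}
r_k^{\le}(\mA,n)&=\#\{(a_1,\dots,a_k)\in\mA^k: a_1\le\dots\le a_k,\ a_1+\dots+a_k=n\},\\
r_k^{<}(\mA,n)&=\#\{(a_1,\dots,a_k)\in\mA^k: a_1<\dots< a_k,\ a_1+\dots+a_k=n\}.
\end{align*}
How close these functions can come to a positive constant is a question that goes back to Erd\H{o}s and Tur\'an~\cite{ET}. Dirac~\cite{Dirac} showed that for $k=2$ they never become constant when $\mA$ is infinite. Erd\H{o}s and Fuchs~\cite{EF} bounded from below both the partial sums and the mean square of $r_2(\mA,n)-c$; see \cite{MV,YZ} for later work on the first of these problems. For $k\ge3$ the optimal error in the partial sums was recently found to be $N^{(1-1/k)^2}$ by Yan~\cite{Yan} and by Guo and Yan~\cite{GY}. Cao-Labora, Ru\'e and Spiegel~\cite{CRS} carried the two theorems of Erd\H{o}s and Fuchs over to the ordered functions, and thereby extended Dirac's theorem to all $k$.

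These results measure how large the deviations from a constant are, but not how frequent they are. A single $n\le N$ with about $\sqrt N$ representations already accounts for the lower bound on the mean square up to $N$. Here we count the deviations. For $\star\in\{\le,<\}$ and an integer $c\ge1$, define the \emph{exceptional set} and its counting function by
\[
\mX^\star_{k,c}(\mA)=\{n\in\NN_0:\rs_k(\mA,n)\ne c\},\qquad X^\star_{k,c}(\mA,N)=\big|\mX^\star_{k,c}(\mA)\cap[0,N]\big|.
\]
For $k=2$ and $c=1$, Erd\H{o}s asked whether there must be at least $N^{1/2-\varepsilon}$ exceptions for all large $N$, and whether $o(N^{1/2})$ exceptions are possible. Erd\H{o}s, S\'ark\"ozy and Szemer\'edi found a set with $O(N^{1/2+\varepsilon})$ exceptions, and Erd\H{o}s and Freud found for each $N$ a set with $O(N^{1/2})$ exceptions; see \cite[Problem~14]{Bloom}. Our first result answers both questions for any number of summands.

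\begin{theorem}\label{thm:unique}
For every $k\ge2$ there are $\delta>0$ and $N_0$ such that
\[
X^\star_{k,1}(\mA,N)\ge\delta N^{1-1/k}
\]
for all $\mA\subseteq\NN_0$, $\star\in\{\le,<\}$ and $N\ge N_0$.
\end{theorem}

The proof makes essential use of uniqueness. A different and longer argument gives our main result, which covers every value of $c$.

\begin{theorem}\label{thm:main}
Fix integers $k\ge2$ and $c\ge1$, and $\star\in\{\le,<\}$. Every set $\mA\subseteq\NN_0$ satisfies
\[
\limsup_{N\to\infty}\frac{X^\star_{k,c}(\mA,N)}{N^{1-1/k}}>0.
\]
\end{theorem}

A digit construction shows that the exponent in both theorems is the right one.

\begin{proposition}\label{prop:sharp}
Let $k$, $c$ and $\star$ be as in Theorem~\ref{thm:main}. For every large $N$ there is a set $\mA$ with $X^\star_{k,c}(\mA,N)=O(N^{1-1/k})$. There is also a single set $\mA$ with $X^\star_{k,c}(\mA,N)\le N^{1-1/k}\exp(O(\sqrt{\log N}))$ for all $N\ge2$.
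\end{proposition}

The difficulty in Theorems~\ref{thm:unique} and~\ref{thm:main} is that nothing is assumed about the values at the exceptions. They may be so large that Parseval's identity gives no information. We instead count sums of $k+1$ elements, with a weight whose total over every representation by distinct elements is zero. This yields an exact identity at each $n$ outside $\mA+\mX^\star_{k,c}(\mA)$. In the proof of Theorem~\ref{thm:main} the identity shows that the exceptional values have a small sum after all. We then conclude with the following Erd\H{o}s--Fuchs theorem for the mean absolute error.

\begin{theorem}\label{thm:absolute}
Fix $k\ge2$, a real number $c>0$ and $\star\in\{\le,<\}$. Every set $\mA\subseteq\NN_0$ satisfies
\[
\limsup_{N\to\infty}\ \frac{1}{(N\log N)^{1-1/k}}\sum_{n=0}^N\big|\rs_k(\mA,n)-c\big|>0.
\]
\end{theorem}

For comparison, the mean square theorem of~\cite{CRS} gives only $N^{1/2}$ in place of $(N\log N)^{1-1/k}$. Concerning Theorem~\ref{thm:unique}, we have a recollection of an online announcement of the case $k=2$, based on counting triples with a given sum. We cannot give a reference for it, and we claim no priority for that case or for the idea of counting triples. We know of no earlier result on the size of the exceptional set when $k\ge3$ or $c\ge2$, beyond its being infinite.

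Dirac's theorem can also be strengthened by replacing constancy with monotonicity. Erd\H{o}s, S\'ark\"ozy and S\'os~\cite{ESS4,ESS5} proved that an infinite set for which $r_2$ is eventually non-decreasing must be cofinite, that the same statement is false for $r_2^<$, and left open the case of $r_2^{\le}$. They and Balasubramanian~\cite{Bal} ruled out sets whose complement has a counting function growing faster than $\log N$. Further partial results are in \cite{BG,Stumpf}. We settle the remaining case.

\begin{theorem}\label{thm:monotone}
If $\mA$ and $\NN_0\setminus\mA$ are both infinite, then $r_2^{\le}(\mA,2n+1)<r_2^{\le}(\mA,2n)$ for infinitely many $n$. Consequently $r_2^{\le}(\mA,n)$ is eventually non-decreasing if and only if $\mA$ is finite or cofinite.
\end{theorem}

\paragraph{Outline.} Section~\ref{sec:prelim} contains three lemmas. The five statements above are proved in order in Sections~\ref{sec:unique} to~\ref{sec:monotone}; the proof of Theorem~\ref{thm:absolute} does not depend on the other theorems. Section~\ref{sec:further} lists what remains open.

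\section{Preliminaries}\label{sec:prelim}

We write $A(x)=|\mA\cap[0,x]|$ and $f_{\mA}(z)=\sum_{a\in\mA}z^a$. When the parameters are clear we abbreviate the exceptional set to $\mX$ and its counting function to $X(N)$. The notation $f\ll g$ means $f=O(g)$, and $f\asymp g$ means $f\ll g\ll f$. Implied constants may depend on $k$ and $c$. In Sections~\ref{sec:main}, \ref{sec:absolute} and~\ref{sec:monotone} they may also depend on $\mA$. We put $u^-=\max(-u,0)$.

Two elementary facts will be used often. If $\mB$ is finite, then only $O(|\mB|^{k-1})$ tuples in $\mB^k$ have a repeated entry, so
\begin{equation}\label{eq:compare}
\sum_{n\ge0}\big|r_k(\mB,n)-k!\,\rs_k(\mB,n)\big|\ll|\mB|^{k-1}.
\end{equation}
Also, every integer outside $\mX$ has a representation, so
\begin{equation}\label{eq:lower}
A(N)^k\ge N+1-X(N).
\end{equation}

\subsection{Sets with few exceptions}

We first show that a set with few exceptions has the expected size, and that few of its tuples have an exceptional sum.

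\begin{lemma}\label{lem:size}
There is $\varepsilon_0=\varepsilon_0(k,c)>0$ with the following property. Suppose that $N$ is large in terms of $k$ and $c$, and that $X(kN)\le\varepsilon N^{1-1/k}$ with $\varepsilon\le\varepsilon_0$. Put $\mB=\mA\cap[0,N]$. Then $|\mB|\asymp N^{1/k}$ and
\[
\sum_{n\in\mX}r_k(\mB,n)\ll\varepsilon N+N^{1-1/k}.
\]
\end{lemma}

\begin{proof}
Let $m=|\mB|$. At least $N/2$ integers in $[0,N]$ lie outside $\mX$, and $m\gg N^{1/k}$ by~\eqref{eq:lower}.

We can find $\mB_1,\dots,\mB_k\subseteq\mB$, each of size at least $m/(2k)$ and pairwise disjoint if $\star$ is $<$, such that $\mB_1+\dots+\mB_k$ contains $\gg N$ integers of $[0,N]$. If $\star$ is $\le$, take $\mB_i=\mB$. Otherwise take a random partition of $\mB$ into parts of nearly equal size. Given distinct elements $a_1,\dots,a_k$ satisfy $a_i\in\mB_i$ for all $i$ with probability at least $(2k)^{-k}$, so some partition works.

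We now use an argument of Gyarmati, Matolcsi and Ruzsa~\cite{GMR}. For each of these integers choose its lexicographically first representation in $\mB_1\times\dots\times\mB_k$, and let $R$ be the set of chosen tuples. Let $R_i$ be the projection of $R$ that deletes the $i$-th coordinate. Different members of $R_i$ have different sums, since otherwise substituting one for the other would produce an earlier representation. The Loomis--Whitney inequality~\cite{LW} states that $|R|^{k-1}\le|R_1|\cdots|R_k|$. So for some $i$ the set $S\subseteq[0,N]$ of sums of members of $R_i$ has size $\gg N^{1-1/k}$.

If $s\in S$, $a\in\mB_i$ and $s+a=n\notin\mX$, then $a$ occurs in one of the $c$ representations of $n$. Therefore
\[
|S|\,|\mB_i|\le kc\,(2N+1)+X(2N)\,|\mB_i|.
\]
For small $\varepsilon_0$ we have $X(2N)\le|S|/2$. Thus $|\mB_i|\ll N^{1/k}$ and $m\ll N^{1/k}$.

Next let $\mu$ be the probability that a uniformly random tuple of $\mB^k$ has its sum in $\mX$. We have $1-\mu\ge N/(2m^k)\gg1$. Take two independent random tuples and change the first into the second one coordinate at a time. This gives
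\[
2\mu(1-\mu)\le2k\,\mathbb P(s+a\in\mX,\ s+b\notin\mX),
\]
where $s$ is the sum of a tuple $\mathbf u\in\mB^{k-1}$, the elements $a,b$ lie in $\mB$, and $\mathbf u,a,b$ are uniform and independent. We split this event into three parts.

The tuple $\mathbf u$ has a repeated entry with probability $O(1/m)$. If $\rs_{k-1}(\mA,s)>c$, fix $c+1$ representations of $s$. Then $s+b\in\mX$ for every $b$ that occurs in none of them, so this case also contributes $O(1/m)$. In the remaining case, $a$ and $s+a\in\mX\cap[0,kN]$ determine $\mathbf u$ up to $c\,(k-1)!$ choices, which contributes $O(X(kN)/m^{k-1})$. Altogether $\mu m^k\ll m^{k-1}+mX(kN)$, as required.
\end{proof}

\subsection{Counting with one more summand}

For $n\in\NN_0$ define
\[
\Phi(n)=\sum_{a\in\mA,\ a\le n}\big((k+1)a-n\big),\qquad W(n)=\sum_{a\in\mA,\ a\le n}\big((k+1)a-n\big)\,\rs_k(\mA,n-a).
\]
Then
\begin{equation}\label{eq:identity}
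c\,\Phi(n)=W(n)+\sum_{\substack{a\in\mA,\ x\in\mX\\ a+x=n}}(x-ka)\big(\rs_k(\mA,x)-c\big).
\end{equation}
Call a multiset of $k+1$ elements of $\mA$ \emph{degenerate} if it has a repeated element, and let $t(n)$ be the number of degenerate multisets with sum $n$. Note that $\sum_{n\le N}t(n)\le A(N)^k$. Put $\eta=1$ if $\star$ is $\le$ and $\eta=-1$ if $\star$ is $<$.

\begin{lemma}\label{lem:identity}
We have $|W(n)|\le k^2n\,t(n)$. If every degenerate multiset with sum $n$ has exactly $k$ different elements, and $\sigma(n)$ denotes the sum over these multisets of the repeated element, then
\[
W(n)=\eta\,\big(n\,t(n)-(k+1)\sigma(n)\big).
\]
\end{lemma}

\begin{proof}
The quantity $W(n)$ is the sum of the weights $(k+1)a-n$ over all pairs consisting of an element $a$ and a representation of $n-a$. Each pair forms a multiset of $k+1$ elements with sum $n$. A non-degenerate multiset arises once from each of its elements, so its total weight is $(k+1)n-(k+1)n=0$. A degenerate multiset arises at most $k$ times, each time with a weight of absolute value at most $kn$.

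Suppose that the multiset has $k$ different elements and that $d$ is the repeated one. If $\star$ is $\le$, it arises once from each different element, with total weight $n-(k+1)d$. If $\star$ is $<$, it arises only from $a=d$, with weight $(k+1)d-n$.
\end{proof}

\subsection{A bound in the Wiener algebra}

For a continuous function $g$ on $\mathbb R/\mathbb Z$ let $\|g\|$ be the sum of the absolute values of its Fourier coefficients. This norm is submultiplicative and bounds $\sup|g|$. For $H\ge2$ put $K_H(\theta)=\max(0,1-H|\theta|)$ on $[-1/2,1/2]$. Its Fourier coefficients are
\[
\kappa_H(n)=\frac1H\left(\frac{\sin(\pi n/H)}{\pi n/H}\right)^2\ge0,
\]
so that $\|K_H\|=K_H(0)=1$.

\begin{lemma}\label{lem:wiener}
Fix $0<\alpha\le1$. If $2\le H\le M$ and $z=e^{-1/M+2\pi i\theta}$, then $\|K_H\cdot(1-z)^\alpha\|\ll H^{-\alpha}$.
\end{lemma}

\begin{proof}
The function $(\sin u/u)^2$ has bounded variation on $\mathbb R$. Hence
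\[
\|K_H\cdot(1-z)\|\le\frac1M+\sum_n|\kappa_H(n)-\kappa_H(n-1)|\ll\frac1H,
\]
which is the case $\alpha=1$. It follows that $\|K_H\cdot(1-z^j)\|\ll\min(1,j/H)$ for $j\ge1$. For $\alpha<1$ we use the expansion $(1-z)^\alpha=\sum_{j\ge1}\big|\binom\alpha j\big|(1-z^j)$ and the bound $\big|\binom\alpha j\big|\ll j^{-1-\alpha}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:unique}}\label{sec:unique}

Let $c=1$. If the theorem fails, there is a sequence of integers $N\to\infty$ and of sets $\mA$, depending on $N$, along which $X(kN)=o(N^{1-1/k})$. Put $\mB=\mA\cap[0,N]$ and $m=|\mB|$, so that $m\asymp N^{1/k}$ by Lemma~\ref{lem:size}. We will show that $t(n)\ge k$ for almost all $n\le N$, although the mean value of $t(n)$ is smaller than $k$.

\paragraph{Bounding $t(n)$ from below.} We discard three kinds of integers $n\le N$:
\begin{itemize}
\item those in $\mB+\mX$, of which there are at most $mX(N)=o(N)$;
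\item sums of $k+1$ elements of which at most $k-1$ are different, of which there are $O(m^{k-1})$;
\item those with $A(n)<k$, which satisfy $n<k^k+X(N)$ by~\eqref{eq:lower}.
\end{itemize}
Fix $0\le t\le k-1$ and consider a remaining $n$ with $t(n)=t$. Let $j=A(n)\ge k$ and let $S_j$ be the sum of the $j$ smallest elements of $\mA$. Then $\Phi(n)=(k+1)S_j-jn$, and $\Phi(n)=W(n)$ by~\eqref{eq:identity}. Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:divisibility}
(j+\eta t)\,n=(k+1)\big(S_j+\eta\,\sigma(n)\big).
\end{equation}
As $j+\eta t\ge1$, the pair $(j,\sigma(n))$ determines $n$. Moreover $\sigma(n)$ lies in the set $\Sigma$ of sums of $t$ elements of $\mB$, and $|\Sigma|\le m^{k-1}$.

For $k\le j\le m$ let $I_j$ be the number of $\sigma\in\Sigma$ such that $j+\eta t$ divides $(k+1)(S_j+\eta\sigma)$. By~\eqref{eq:divisibility} there are at most $I=\sum_jI_j$ integers $n$ of the kind considered. If two different $\sigma,\sigma'$ are both counted by $I_j$, then $j+\eta t$ divides $(k+1)(\sigma-\sigma')$. By the divisor bound this happens for at most $N^{o(1)}$ values of $j$. The Cauchy--Schwarz inequality now yields
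\[
I^2\le m\sum_jI_j^2\le m\big(I+m^{2k-2}N^{o(1)}\big).
\]
Hence $I\le m+m^{k-1/2}N^{o(1)}=o(N)$. We conclude that $t(n)\ge k$ for all but $o(N)$ integers $n\le N$.

\paragraph{Bounding $t(n)$ on average.} Lemma~\ref{lem:size} and~\eqref{eq:compare} give $f_{\mB}(z)^k\le k!/(1-z)+o(N)$, uniformly for $0<z<1$. Fix $u>0$ and set $z=e^{-u/N}$. A degenerate multiset consists of a doubled element and $k-1$ further elements. Using~\eqref{eq:compare} with $k-1$ summands, we get
\[
\sum_{n\le N}t(n)z^n\le\frac{f_{\mB}(z^2)\,f_{\mB}(z)^{k-1}}{(k-1)!}+O(m^{k-1})\le2^{-1/k}\,\frac{kN}{u}+o(N).
\]

\paragraph{Obtaining the contradiction.} By the first step, the sum on the left is at least $(1-e^{-u})kN/u-o(N)$. This is impossible once $u$ is so large that $1-e^{-u}>2^{-1/k}$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose that $X(N)=o(N^{1-1/k})$. We will prove that
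\begin{equation}\label{eq:goal}
\sum_{n\le M}\big|\rs_k(\mA,n)-c\big|\ll M^{1-1/k},
\end{equation}
which contradicts Theorem~\ref{thm:absolute}. By Lemma~\ref{lem:size} and~\eqref{eq:compare} we have $A(N)\asymp N^{1/k}$ and $\sum_{n\le N}r_k(\mA,n)=k!\,cN+o(N)$. Partial summation then shows that
\begin{equation}\label{eq:psi}
\psi(s):=(1-e^{-s})^{1/k}f_{\mA}(e^{-s})\longrightarrow(k!\,c)^{1/k}\qquad\text{as }s\to0^+.
\end{equation}
We need a one-sided rate in~\eqref{eq:psi}, and it will come from a lower bound for $\Phi$.

\paragraph{Bounding $\Phi$ at most points.} Let
\[
\mathcal Y=\{a+x: a\in\mA,\ x\in\mX,\ x<ka\},\qquad \Psi(n)=k^2n\,t(n)+n\cdot\#\{a\in\mA:n-a\in\mX\}.
\]
If $n\notin\mathcal Y$, every factor $x-ka$ in~\eqref{eq:identity} lies in $[0,n]$. Since $\rs_k(\mA,x)-c\ge-c$, Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:pointwise}
\Phi(n)\ge-\Psi(n)\quad\text{for }n\notin\mathcal Y.
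\end{equation}
We also have $\sum_{n\le N}\Psi(n)\le N\big(k^2A(N)^k+A(N)X(N)\big)\ll N^2$.

\paragraph{Bounding $\Phi$ on average.} The set $\mathcal Y$ has density zero, but it may contain long intervals, on which $\Phi$ could become very negative. This forces $\mA$ to have dense clusters, and these make $|\Phi|$ much larger still. The precise statement is that, as the integer $N$ tends to infinity,
\begin{equation}\label{eq:average}
\sum_{N<n\le2N}\Phi(n)^-\le O(N^2)+o(1)\cdot V_N,\qquad\text{where } V_N=\sum_{N/(4k+4)<n\le4N}|\Phi(n)|.
\end{equation}

To prove it, put $m=A(4N)$. For $1\le n\le4N$ we have $\Phi(n)\ge-nm$ and
\begin{equation}\label{eq:step}
\Phi(n)-\Phi(n-1)=kn\,\mathbf 1_{\mA}(n)-A(n-1)\ge kn\,\mathbf 1_{\mA}(n)-m.
\end{equation}
For an integer $\ell\ge0$ let $E_\ell=\{N<n\le2N:\Phi(n)<-2m\ell\}$. Any $n\in E_\ell$ satisfies $\ell<n/2\le N$. Therefore
\begin{equation}\label{eq:layers}
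\sum_{N<n\le2N}\Phi(n)^-\le2m\sum_{\ell\ge0}|E_\ell|\le O(N^2)+2m\sum_{N/m\le\ell<N}|E_\ell|.
\end{equation}

Fix $\ell$ with $N/m\le\ell<N$. Working greedily from the right, cover $E_\ell$ by disjoint intervals $(n-\ell,n]$ with $n\in E_\ell$, and let $U\subseteq(N/2,2N]$ be the set of integers in these intervals. By~\eqref{eq:step} we have $\Phi<-m\ell$ on $U$. So by~\eqref{eq:pointwise} every $n\in U\setminus\mathcal Y$ has $\Psi(n)>m\ell$.

Every $n\in U\cap\mathcal Y$ has the form $a+x$ with $x\in\mX\cap[0,2N]$ and with $a$ in the set $\mA'=\mA\cap(N/(2k+2),2N]$. Call $a\in\mA'$ \emph{crowded} if $[a,a+\ell)$ contains more than $18m\ell/N$ elements of $\mA$, and let $C_\ell$ be the number of crowded elements. Any $\ell$ consecutive integers include at most $18m\ell/N$ uncrowded elements of $\mA'$, as one sees by looking at the first of them. Summing over $x$ and over the $|U|/\ell$ intervals, we find
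\[
|U\cap\mathcal Y|\le X(2N)\left(\frac{18m}{N}\,|U|+C_\ell\right).
\]
Since $mX(2N)=o(N)$, it follows for large $N$ that
\begin{equation}\label{eq:level}
|E_\ell|\le|U|\le2\,\#\{n\le2N:\Psi(n)>m\ell\}+2X(2N)\,C_\ell.
\end{equation}

It remains to bound $C_\ell$. Choose integers $n_0\in(N/(4k+4),N/(2k+2)]$ and $n_1\in(3N,4N]$ that minimise $|\Phi|$ in these ranges, so that $|\Phi(n_0)|+|\Phi(n_1)|\ll V_N/N$. Define
\[
\Phi_\ell(n)=\operatorname{sgn}(\Phi(n))\cdot\max(|\Phi(n)|-m\ell,\,0).
\]
Working greedily from the left, cover the crowded elements by disjoint intervals $[a,a+\ell)$ with $a$ crowded. They all lie in $(n_0,n_1]$. Suppose one of them contains $d>18m\ell/N$ elements of $\mA$. By~\eqref{eq:step}, and because $k/(2k+2)\ge1/3$, the function $\Phi$ rises by at least $dN/3-m\ell$ from $a-1$ to $a+\ell-1$. So $\Phi_\ell$ rises by at least $dN/3-3m\ell\ge dN/6$. The upward steps of $\Phi_\ell$ between $n_0$ and $n_1$ thus add up to at least $NC_\ell/6$.

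A downward step of $\Phi_\ell$ has size at most $m$, and requires $|\Phi|>m\ell$ at one of its two ends. Comparing upward and downward steps, we obtain
\[
\frac{NC_\ell}{6}\le2m\,\#\{n_0\le n\le n_1:|\Phi(n)|>m\ell\}+|\Phi(n_0)|+|\Phi(n_1)|.
\]
There are fewer than $N$ values of $\ell$, so summing over them gives $\sum_\ell C_\ell\ll V_N/N$. Together with \eqref{eq:layers} and~\eqref{eq:level} this shows that
\[
\sum_{N<n\le2N}\Phi(n)^-\ll N^2+\sum_{n\le2N}\Psi(n)+\frac{mX(2N)}{N}\,V_N,
\]
which proves~\eqref{eq:average}.

\paragraph{Bounding the generating function.} Summing the series for each $a\in\mA$ separately gives
\[
\sum_{n\ge1}\Phi(n)z^n=\frac{z}{(1-z)^2}\Big(k(1-z)f_{\mA}'(z)-f_{\mA}(z)\Big).
\]
In terms of $\psi$ this reads
\begin{equation}\label{eq:ode}
-k\,\psi'(s)=(1-e^{-s})^{1+1/k}\sum_{n\ge1}\Phi(n)e^{-sn}.
\end{equation}
For $M\ge1$ and $0<\beta\le1$ consider the weights
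\[
w(n)=\int_0^{1/M}s^\beta(1-e^{-s})^{1+1/k}e^{-sn}\,ds\asymp(n+M)^{-2-1/k-\beta}.
\]
Here and below the implied constants are independent of $M$ and $\beta$. Since $\Phi(n)\ll n^{1+1/k}$ and $\beta>0$, the series $\sum_n|\Phi(n)|w(n)$ converges.

The weight $w$ varies by a bounded factor on each range $(N/(4k+4),4N]$. As $N$ runs through the powers of two, every $n$ lies in a bounded number of these ranges. We multiply~\eqref{eq:average} by $w(N)$ and sum over all powers of two from a sufficiently large constant on. The finitely many $n$ that are left out satisfy $\Phi(n)^-\ll n$. The result is
\[
\sum_{n\ge1}\Phi(n)^-w(n)\le O\Big(\sum_{n\ge1}n\,w(n)\Big)+\frac12\sum_{n\ge1}|\Phi(n)|\,w(n).
\]
We have $\Phi=|\Phi|-2\Phi^-$ and $\sum_nn\,w(n)\ll M^{-1/k}$. Hence $-\sum_n\Phi(n)w(n)\le O(M^{-1/k})$. By~\eqref{eq:ode} and integration by parts,
\[
M^{-\beta}\psi(1/M)-\int_0^{1/M}\beta s^{\beta-1}\psi(s)\,ds=\int_0^{1/M}s^\beta\psi'(s)\,ds\le O(M^{-1/k}).
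\]
Letting $\beta\to0$ and using~\eqref{eq:psi}, we get $\psi(1/M)\le(k!\,c)^{1/k}+O(M^{-1/k})$.

\paragraph{Obtaining the contradiction.} Let $z=e^{-1/M}$. The last bound says that $f_{\mA}(z)^k\le k!\,c/(1-z)+O(M^{1-1/k})$. By~\eqref{eq:compare} and partial summation,
\[
\sum_{n\ge0}\big(\rs_k(\mA,n)-c\big)z^n\le O(M^{1-1/k}).
\]
The negative terms of this series have total size at most $c\sum_{n\in\mX}z^n\ll M^{1-1/k}$. So the same bound holds for the sum of the absolute values, and~\eqref{eq:goal} follows. \hfill$\square$

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

Take integers $b_1,b_2,\dots\ge2$. Expand the non-negative integers in the mixed radix whose first $k$ digits have base $b_1$, whose next $k$ digits have base $b_2$, and so on. Let $\mB_i$ consist of the integers whose non-zero digits occur only in the $i$-th place of these groups. Then every $n\ge0$ has exactly one representation in $\mB_1\times\dots\times\mB_k$.

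Let $T$ be the set of the $c$ smallest elements of $\mB_2$. Put $\mC_1=\mB_1+T$ and $\mC_i=\mB_i$ for $i\ge2$, and let $\mA=\mC_1\cup\dots\cup\mC_k$. The $c$ translates forming $\mC_1$ are disjoint, so every $n\ge\max T$ has exactly $c$ representations in $\mC_1\times\dots\times\mC_k$.

Let $Z$ be the union of the sets $\mC_{i_1}+\dots+\mC_{i_k}$ in which some index is repeated. In a representation of an integer $n\notin Z$ by $k$ elements of $\mA$, every assignment of the summands to sets $\mC_i$ containing them is a bijection. Hence the summands are distinct and the assignment is unique. It follows that $\rs_k(\mA,n)=c$ whenever $n\notin Z$ and $n\ge\max T$.

Suppose that $(b_1\cdots b_J)^k>N$. Adding digit by digit, we see that a sum of at most $k$ elements of $\mB_i\cap[0,N]$ takes at most $k^Jb_1\cdots b_J$ values. Each of the sets forming $Z$ involves at most $k-1$ different indices. Therefore
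\[
X(N)\le\max T+(kc)^k\big(k^Jb_1\cdots b_J\big)^{k-1}.
\]
For the first claim take $b_j=\lfloor N^{1/k}\rfloor+1$ for all $j$ and $J=1$; then $\max T=(c-1)b_1$ for large $N$. For the second take $b_j=2^j$ and the least admissible $J$. Then $J\ll\sqrt{\log N}$ and $b_1\cdots b_J\le2^JN^{1/k}$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:absolute}}\label{sec:absolute}

Suppose that the limit superior is zero. Then $\sum_{n\le N}\rs_k(\mA,n)\sim cN$. This sum lies between $\binom{A(N/k)}{k}$ and $A(N)^k$, so $A(N)\asymp N^{1/k}$. Put $b=k!\,c$ and
\[
P(z)=\sum_{n\ge0}p_nz^n=f_{\mA}(z)^k-\frac b{1-z},\qquad f_0(z)=b^{1/k}(1-z)^{-1/k}.
\]
By~\eqref{eq:compare} we have $\sum_{n\le N}|p_n|=o\big((N\log N)^{1-1/k}\big)$.

Fix $L\ge2$ such that $A(LN)-A(N)\ge N^{1/k}$ for large $N$, and let $\gamma=1/(2k^2)$. For a small constant $\delta\in(0,1)$, chosen below, and for large $N$, set
\[
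H=\delta N^{1-1/k},\qquad M=\frac{2LN}{\gamma\log N},\qquad \rho=e^{-1/M},\qquad z=\rho e^{2\pi i\theta}.
\]
On this circle $P$ is small enough for us to extract a $k$-th root. The elements of $\mA$ near $N$ are damped by a factor of up to $N^{\gamma}$, but the estimate for the root will be strong enough to absorb this loss.

\paragraph{Extracting the root.} Partial summation gives $\|P\|=\sum_n|p_n|\rho^n=o\big((M\log M)^{1-1/k}\big)=o(H)$. The function $2K_{H/2}-K_H$ equals $1$ on the arc $|\theta|\le1/H$, which is the support of $K_H$. By Lemma~\ref{lem:wiener}, the function
\[
G=(2K_{H/2}-K_H)\cdot(1-z)P(z)/b
\]
satisfies $\|G\|\le1/2$ for large $N$. On the arc we have $f_{\mA}^k=f_0^k\,(1+G)$. So the quotient of $f_{\mA}$ by $f_0\,(1+G)^{1/k}$, with principal branches, is a continuous function whose values are $k$-th roots of unity. It is positive at $\theta=0$ and hence equal to $1$ on the arc. Consequently, on the whole circle,
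\[
K_H\cdot(f_{\mA}-f_0)=b^{1/k-1}\,K_H\cdot(1-z)^{1-1/k}\,P\,\sum_{j\ge1}\binom{1/k}{j}G^{j-1}.
\]
Another application of Lemma~\ref{lem:wiener} yields
\begin{equation}\label{eq:root}
\|K_H\cdot(f_{\mA}-f_0)\|\ll H^{1/k-1}\|P\|\ll H^{1/k}\le N^{1/k-2\gamma}.
\end{equation}

\paragraph{Detecting the elements of $\mA$.} Let $v(n)$ and $v_0(n)$ be the Fourier coefficients of $K_Hf_{\mA}$ and $K_Hf_0$. Let $J$ be the set of integers within distance $H/2$ of $\mA\cap(N,LN]$. Then $|J|\ll\delta N$ and $J\subseteq[N/2,2LN]$, so $\rho^{-n}\le N^\gamma$ on $J$. In this step the implied constants do not depend on $\delta$. As $\kappa_H\ge0$, and $\kappa_H\gg1/H$ on $[-H/2,H/2]$, we have
\[
\sum_{n\in J}\rho^{-n}v(n)\ge\sum_{a\in\mA\cap(N,LN]}\ \sum_{|n-a|\le H/2}\rho^{a-n}\kappa_H(n-a)\gg N^{1/k}.
\]

Write $f_0(z)=\sum_{j\ge0}d_jz^j$, where $0<d_j\ll(1+j)^{1/k-1}$. For $n\in J$ we split the sum below at $|j-n|=M$. We use $\sum_j\kappa_H(j)=1$ in the inner part and $\kappa_H(n-j)\le H/M^2$ in the outer part, and find
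\[
\rho^{-n}v_0(n)=\sum_{j\ge0}d_j\,\rho^{j-n}\kappa_H(n-j)\ll N^{1/k-1}+N^\gamma\frac{H}{M^2}f_0(\rho)\ll N^{1/k-1}+N^{\gamma-1}\log^2N.
\]
Since $\gamma<1/k$, this gives $\sum_{n\in J}\rho^{-n}v_0(n)\ll\delta N^{1/k}$.

\paragraph{Obtaining the contradiction.} If $\delta$ is small enough, the two estimates and~\eqref{eq:root} combine to
\[
N^{1/k}\ll\sum_{n\in J}\rho^{-n}\big(v(n)-v_0(n)\big)\le N^\gamma\,\|K_H\cdot(f_{\mA}-f_0)\|\ll N^{1/k-\gamma},
\]
which is false for large $N$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:monotone}}\label{sec:monotone}

Let $\mB=\NN_0\setminus\mA$. Removing from the pairs $\{x,n-x\}$ those that meet $\mB$ gives
\begin{equation}\label{eq:complement}
r_2^{\le}(\mA,n)=\lfloor n/2\rfloor+1-|\mB\cap[0,n]|+r_2^{<}(\mB,n).
\end{equation}
So $r_2^{\le}(\mA,n)$ is eventually non-decreasing if $\mB$ is finite, and it is eventually zero if $\mA$ is finite. Now suppose that both sets are infinite and that $r_2^{\le}(\mA,2n+1)\ge r_2^{\le}(\mA,2n)$ for all large $n$.

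\paragraph{The complement is lacunary.} As in Dirac's argument~\cite{Dirac}, we use that $f_{\mA}(-z)^2\ge0$ for real $z$. The generating function of $r_2^{\le}(\mA,n)$ is $(f_{\mA}(z)^2+f_{\mA}(z^2))/2$. Hence
\[
4\sum_{n\ge0}\big(r_2^{\le}(\mA,2n+1)-r_2^{\le}(\mA,2n)\big)z^{2n+1}=(1-z)f_{\mA}(z)^2-(1+z)f_{\mA}(-z)^2-2zf_{\mA}(z^2).
\]
The left side is bounded below on $(0,1)$, so $(1-z)f_{\mA}(z)^2\ge2zf_{\mA}(z^2)-O(1)$ there. Put $z_j=\exp(-2^{-j})$ and $\phi_j=(1-z_j)f_{\mA}(z_j)\in(0,1]$. Multiplying the last inequality by $1-z_j$, we obtain
\begin{equation}\label{eq:recursion}
\phi_j^2\ge\phi_{j-1}-O(2^{-j}).
\end{equation}

Since $\mA$ is infinite, $2^j\phi_j\to\infty$. Thus $\phi_j^2\ge\phi_{j-1}/2$ for large $j$, and so $\phi_j$ is bounded away from zero. Taking logarithms in~\eqref{eq:recursion}, we see that $y_j=-2^j\log\phi_j\ge0$ satisfies $y_j\le y_{j-1}+O(1)$. In particular $y_j=O(j)$, and therefore
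\[
f_{\mB}(z_j)=\frac{1-\phi_j}{1-z_j}=y_j+o(1).
\]
It follows that $f_{\mB}(z_j)-f_{\mB}(z_{j-1})$ is bounded above. Every element of $\mB$ contributes a non-negative amount to this difference, and every element in $(2^{j-1},2^j]$ contributes at least a positive constant. So there is an integer $K$ with
\begin{equation}\label{eq:lacunary}
|\mB\cap[x,4x]|\le K\qquad\text{for all }x\ge1.
\end{equation}

\paragraph{Obtaining the contradiction.} By a diagonal argument there is an increasing sequence $(p_i)$ in $\mB$ such that the indicator functions of $\mB-p_i$ converge pointwise to that of a set $D\subseteq\mathbb Z$. We have $0\in D$, and $D$ is finite by~\eqref{eq:lacunary}. Adding $\max D$ to every $p_i$ and passing to a subsequence, we may assume that $\max D=0$ and that all $p_i$ have the same parity. Now $1-d\notin D$ for $d\in D$. So we can fix a set $Q$ of $K^2+1$ terms of the sequence such that
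\begin{equation}\label{eq:avoid}
q+1-d\notin\mB\qquad\text{for all }q\in Q\text{ and }d\in D.
\end{equation}

Let $p$ be a large term of the sequence and $q\in Q$. The number $p+q$ is even, so our assumption and~\eqref{eq:complement} give $r_2^<(\mB,p+q+1)\ge r_2^<(\mB,p+q)\ge1$. Hence $p+q+1$ is a sum of two elements of $\mB$, the larger of which lies in $[p/2,2p]$. By~\eqref{eq:lacunary}, some $K+1$ values of $q$ share the same larger summand $p+d$. For these values $q+1-d\in\mB$.

Thus $d\le\max Q+1$, and $d\in(\mB-p)\setminus D$ by~\eqref{eq:avoid}. A fixed integer outside $D$ lies in $\mB-p$ for only finitely many terms $p$, so $d\to-\infty$ as $p\to\infty$. For large $p$ the $K+1$ numbers $q+1-d$ therefore all lie in $\mB\cap[|d|,4|d|]$, contradicting~\eqref{eq:lacunary}. \hfill$\square$

\section{Further research}\label{sec:further}

For $c\ge2$ we have proved the bound $X^\star_{k,c}(\mA,N)\gg N^{1-1/k}$ only for infinitely many $N$. We expect it to hold for every large $N$, as it does for $c=1$. Our argument needs the hypothesis at all large scales, because it uses the limit~\eqref{eq:psi}. For a single infinite set there also remains the factor $\exp(O(\sqrt{\log N}))$ between Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}. Even for $k=2$ and $c=1$ we do not know whether the limit superior in Theorem~\ref{thm:main} can be finite.

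We have no construction that comes close to Theorem~\ref{thm:absolute}. The power of $N$ saved in~\eqref{eq:root} is exchanged for only a power of $\log N$, which suggests that the true exponent is larger than $1-1/k$.

Theorem~\ref{thm:monotone} relies on the sign of the term $f_{\mA}(z^2)$, and this sign is reversed for $r_2^<$. Our method therefore does not decide whether an infinite set for which $r_2^<$ is eventually non-decreasing must have density one. For three or more summands the picture is different; see~\cite{SY} for co-infinite sets with increasing $r_k$ and for related questions.

\begin{thebibliography}{99}

\bibitem{Bal} R. Balasubramanian, A note on a result of Erd\H{o}s, S\'ark\"ozy and S\'os, \emph{Acta Arith.} 49 (1987), 45--53.

\bibitem{BG} R. Balasubramanian and S. Giri, On additive representation functions, arXiv:1207.7178.

\bibitem{Bloom} T. F. Bloom, \emph{Erd\H{o}s Problems}, \url{https://www.erdosproblems.com}.

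\bibitem{CRS} G. Cao-Labora, J. Ru\'e and C. Spiegel, An Erd\H{o}s--Fuchs theorem for ordered representation functions, arXiv:1911.12313.

\bibitem{Dirac} G. A. Dirac, Note on a problem in additive number theory, \emph{J. London Math. Soc.} 26 (1951), 312--313.

\bibitem{EF} P. Erd\H{o}s and W. H. J. Fuchs, On a problem of additive number theory, \emph{J. London Math. Soc.} 31 (1956), 67--73.

\bibitem{ESS4} P. Erd\H{o}s, A. S\'ark\"ozy and V. T. S\'os, Problems and results on additive properties of general sequences IV, in \emph{Number Theory (Ootacamund, 1984)}, Lecture Notes in Math. 1122, Springer, 1985, 85--104.

\bibitem{ESS5} P. Erd\H{o}s, A. S\'ark\"ozy and V. T. S\'os, Problems and results on additive properties of general sequences V, \emph{Monatsh. Math.} 102 (1986), 183--197.

\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, On a problem of Sidon in additive number theory, and on some related problems, \emph{J. London Math. Soc.} 16 (1941), 212--215.

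\bibitem{GY} A. Guo and X.-H. Yan, The inverse Erd\H{o}s--Fuchs problem for $k$-fold sums, arXiv:2611.28733.

\bibitem{GMR} K. Gyarmati, M. Matolcsi and I. Z. Ruzsa, A superadditivity and submultiplicativity property for cardinalities of sumsets, \emph{Combinatorica} 30 (2010), 163--174.

\bibitem{LW} L. H. Loomis and H. Whitney, An inequality related to the isoperimetric inequality, \emph{Bull. Amer. Math. Soc.} 55 (1949), 961--962.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, On the Erd\H{o}s--Fuchs theorems, in \emph{A Tribute to Paul Erd\H{o}s}, Cambridge University Press, 1990, 331--338.

\bibitem{SY} C. S\'andor and Q.-H. Yang, On the monotonicity of higher-fold representation functions, arXiv:2606.28849.

\bibitem{Stumpf} P. Stumpf, On the monotonicity of additive representation functions, arXiv:1912.04766.

\bibitem{Yan} X.-H. Yan, The optimal exponent in the Erd\H{o}s--Fuchs theorem for $k$-fold sums, arXiv:2611.30890.

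\bibitem{YZ} Q.-H. Yang and L. Zhao, A converse to the Erd\H{o}s--Fuchs theorem, arXiv:2609.27673.

\end{thebibliography}

\end{document}
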